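\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sh}{\mathbf{SH}^{\tau}_{\mathfrak{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

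\title{A short proof of the functorial motivic integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pham proved that Ayoub's nearby functors commute with hyperbolic localization on algebraic spaces with a locally linearizable $\Gm$-action, and deduced a functorial form of the Kontsevich--Soibelman integral identity. We give a short proof of this theorem in its full generality. Braden's theorem is not an input. Both it and the commutation follow from one vanishing lemma, which is proved by a single $\Aff^1$-homotopy.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{State of the art}
The integral identity was conjectured by Kontsevich and Soibelman \cite{KS} in their construction of motivic Donaldson--Thomas invariants. Its functorial form concerns a space $X$ with a $\Gm$-action. The attractor $X^+$ and the repeller $X^-$ map to $X$ by $e^\pm$ and to the fixed locus $X^0$ by $\pi^\pm$. They define the hyperbolic localization functors
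\[
L^+=(\pi^+)_!(e^+)^*,\qquad L^-=(\pi^-)_*(e^-)^! .
\]
Braden \cite{Bra} showed that a natural map $\phi\colon L^-\to L^+$ is invertible on equivariant objects. The integral identity comes from the commutation of these functors with nearby cycles.

The proofs of this commutation known to us all start by establishing or quoting Braden's theorem, and they follow two routes. Richarz \cite{Ric}, working with \'etale sheaves, uses Braden's method: he embeds affine charts in linear representations and applies the contraction lemma. Cass, van den Hove and Scholbach \cite[Proposition 3.17]{CHS} deduce the case of unipotent motivic nearby cycles from Braden's theorem. Pham \cite{Pha}, building on work of Ivorra for vector bundles, obtains the theorem below. He extends hyperbolic localization to diagrams of spaces and passes it through each factor of Ayoub's functor. He treats Nori motives in \cite{Pha2}.

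The second route is that of Drinfeld and Gaitsgory \cite{DG}. They restate Braden's theorem as an adjunction, construct the missing adjunction morphism from a degeneration of the graph of the action, and verify the triangle identities. Descombes \cite{Des} extends this adjunction to stacks in characteristic zero and derives from it the commutation with every specialization system. These two papers are the closest to ours.

\subsection*{Main results}
We reprove the main theorem of \cite{Pha}.

\begin{theorem*}
Let $S$ be a noetherian scheme of finite dimension, and let $X$ be an algebraic $S$-space with a $\tau$-locally linearizable $\Gm$-action. Let $f\colon X\to\Aff^1_S$ be an invariant function, $f^0$ its restriction to $X^0$, and $\Psi$ Ayoub's nearby functor. There is a commutative square
\[
\begin{tikzcd}[sep=large]
(\pi^-_\sigma)_*(e^-_\sigma)^!\Psi_f(A)\arrow[d,"\phi"'] & \Psi_{f^0}(\pi^-_\eta)_*(e^-_\eta)^!(A)\arrow[l]\arrow[d,"\Psi_{f^0}(\phi)"]\\
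(\pi^+_\sigma)_!(e^+_\sigma)^*\Psi_f(A)\arrow[r] & \Psi_{f^0}(\pi^+_\eta)_!(e^+_\eta)^*(A)
\end{tikzcd}
\]
natural in $A\in\sh(X_\eta)$. If $A$ is equivariant, its four arrows are isomorphisms.
\end{theorem*}

Everything rests on Lemma \ref{vanishing}. It says that, for $X$ affine, $A$ equivariant and $\Psi$ any specialization system,
\[
L^+A=0\quad\Longrightarrow\quad L^-\Psi A=0 .
\]
Modulo objects killed by $L^+$, every equivariant object comes from $X^0$, where there is nothing to prove. So the case $\Psi=\id$ gives Braden's theorem, and the general case gives the commutation.

Unlike the first route, this needs no linear embedding, no contraction lemma and no hyperbolic localization on diagrams. Unlike the second, it needs no construction of the missing adjunction morphism, hence no triangle identities and no compatibility of that morphism with $\Psi$. The degeneration is used only for affine schemes, where it is given by explicit equations. We take as given only the four-functor formalism and the elementary geometry of $X^0$ and $X^\pm$, which are needed to state the theorem. No result of \cite{Pha} is used.

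Several ingredients are borrowed. The degeneration and the description of $\phi$ by adjunction are due to Drinfeld and Gaitsgory \cite{Dri,DG}. The vanishing used in Lemma \ref{basic}(3) is the classical mechanism behind the contraction lemma \cite{Spr,Bra}. The reduction to affine charts follows \cite{Ric}, and the idea of treating all specialization systems at once is in \cite{Des}. What we believe to be new is the vanishing lemma with $\Psi$ inserted, and its use in place of the adjunction.

\subsection*{Structure of the manuscript}
Specialization systems are set up in \S\ref{s:sp}. The vanishing lemma and Braden's theorem are proved in \S\ref{s:braden}, and the main theorem in \S\ref{s:comm}. The integral identity is deduced in \S\ref{s:int}.

\section*{Conventions}

\subsection*{Spaces}
As in \cite{Pha}, all schemes and algebraic spaces are noetherian and separated over $S$, and $\tau$ is the Nisnevich or the \'etale topology. For a space $X$ we write
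\[
p\colon\Aff^1\times X\to X,\qquad z\colon X\to\Aff^1\times X,\qquad j\colon\Gm\times X\to\Aff^1\times X,\qquad q=pj
\]
for the projection, the zero section, its open complement and the restricted projection.

\subsection*{Categories and base change}
We write $\D(X)$ for the stable $\infty$-category underlying $\sh(X)$, where the coefficients $\mathfrak M$ are spectra or complexes of modules. Hom sets and commutative diagrams are taken in homotopy categories. A \emph{correspondence} $c$ from $X$ to $X'$ is a diagram $X\xleftarrow{g}Z\xrightarrow{h}X'$ with $h$ of finite type. We call $Z$ its \emph{apex}, and we also write $c$ for the functor $h_!g^*$. We use the following standard properties; see \cite{Ayo,CD} for schemes and \cite{Kha,Cho} for algebraic spaces.
\begin{enumerate}
\item[(D1)] The rule $c\mapsto h_!g^*$ is a functor from correspondences, composed by fibre product, to presentable stable $\infty$-categories and colimit-preserving functors. The right adjoints of $g^*$ and $h_!$ are $g_*$ and $h^!$.
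\item[(D2)] One has $h_!=h_*$ for $h$ proper and $h^!=h^*$ for $h$ \'etale, compatibly with composition and base change. In a cartesian square, smooth inverse images commute with $h_*$ and $h^!$.
\item[(D3)] For a closed immersion $h$ with open complement $v$, one has $h^*h_*\simeq\id$ and a triangle $v_!v^*\to\id\to h_*h^*$.
\item[(D4)] The maps $\id\to p_*p^*$ and $p_!p^!\to\id$ are invertible, and $p_!p^*\simeq\id(-1)[-2]$.
\item[(D5)] The inverse images along a $\tau$-covering are jointly conservative.
\end{enumerate}
By (D2), an open immersion $w$ of apexes, commuting with the legs, induces a transformation $c'\to c$ through the counit $w_!w^*\to\id$. These transformations are compatible with composition of immersions and of correspondences. For $u\colon U\to X$ \'etale, the unit $\id\to u^*u_!$ is the transformation induced by the diagonal $U\to U\times_XU$.

\section{Specialization systems}\label{s:sp}

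Fix affine morphisms of finite type $\eta\to B\leftarrow\sigma$ of schemes. The main case is $\Gm\to\Aff^1_S\leftarrow S$. A morphism or correspondence over $B$ and its base changes to $\eta$ and $\sigma$ are denoted by the same letter.

\begin{defn}
A \emph{specialization system} consists of exact functors $\Psi\colon\D(X_\eta)\to\D(X_\sigma)$ for all $B$-spaces $X$, and of transformations $\mu_c\colon c\Psi\to\Psi c$ for all correspondences $c$ over $B$, subject to two conditions.
\begin{enumerate}
\item[(S1)] The $\mu_c$ are compatible with isomorphisms of correspondences, $\mu_{\id}=\id$, and
\[
\mu_{c'c}=(\mu_{c'}c)\circ(c'\mu_c).
\]
\item[(S2)] The map $\mu_{g^*}$ is invertible for $g$ smooth, and $\mu_{h_!}$ is invertible for $h$ a closed immersion.
\end{enumerate}
\end{defn}

This is a variant of \cite[D\'efinition 3.1.1]{Ayo} in which the exchange maps for $h_!$ are part of the data. We will often apply the two-out-of-three rule to the formula in (S1). For $\eta=B=\sigma$, the identity functors form a specialization system.

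Now let $\mathscr F$ be a diagram of $\eta$-schemes of finite type, indexed by a small category $I$. For a $B$-space $X$ and $k\in I$, put $X_k=\mathscr F(k)\times_BX$. Let $\theta_k\colon X_k\to X_\eta$, $\rho_k\colon X_k\to X$ and $i\colon X_\sigma\to X$ be the projections, and set
\begin{equation}\label{eq:psi}
\Psi A=\colim_{k\in I^{\op}}\ i^*(\rho_k)_*(\theta_k)^*A .
\end{equation}
Ayoub's nearby functor is the case of his diagram $\mathscr R$, indexed by $\Delta\times\mathbb N^\times$ \cite[\S3.5]{Ayo}. The tame and unipotent nearby functors come from subdiagrams of $\mathscr R$.

\begin{prop}\label{ayoub}
The functors \eqref{eq:psi} form a specialization system.
\end{prop}

\begin{proof}
Let $\D(X_\bullet)$ be the category of motives on the diagram $(X_k)$. Its objects are families $A_k\in\D(X_k)$ with coherent maps $A_k|_{X_l}\to A_l$ for $l\to k$. Then $\Psi$ is the composite
\[
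\D(X_\eta)\xrightarrow{\ \theta^*\ }\D(X_\bullet)\xrightarrow{\ \rho_*\ }\Fun(I^{\op},\D(X))\xrightarrow{\ \colim i^*\ }\D(X_\sigma),
\]
where $\rho_*$ is right adjoint to $\rho^*$ and both are computed termwise. By (D1), correspondences over $B$ act termwise on these four categories. They commute with $\theta^*$, $\rho^*$ and $\colim i^*$, compatibly with composition. The isomorphism $\rho^*c\simeq c\rho^*$ has a mate $c\rho_*\to\rho_*c$, and this defines $\mu_c$. Mates respect pasting, which gives (S1). Termwise, the mate is smooth base change when $c=g^*$ with $g$ smooth. It is the isomorphism $h_*(\rho_k)_*\simeq(\rho_k)_*h_*$ when $c=h_!$ with $h$ a closed immersion. This gives (S2).
\end{proof}

For a space $X$ with an action $a\colon\Gm\times X\to X$, an object $A\in\D(X)$ is \emph{equivariant} if there is some isomorphism $a^*A\simeq q^*A$. It is \emph{monodromic} if it lies in the thick subcategory generated by the equivariant objects. Inverse images along equivariant morphisms preserve both classes.

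\begin{lem}\label{basic}
Let $\Psi$ be a specialization system and $X$ a $B$-space.
\begin{enumerate}
\item The $\mu_c$ commute with the transformations induced by open immersions of apexes.
\item If $\Gm$ acts on $X$ over $B$, then $\Psi$ preserves equivariant objects, hence monodromic ones.
\item One has $p_*\Psi j_!q^*A=0$ for every $A\in\D(X_\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (S1) it suffices to treat the counit $w_!w^*\to\id$ of an open immersion $w$. We must compare two maps $w_!w^*\Psi\to\Psi$. By adjunction, we may do so after applying $w^*$ and composing with the isomorphism $\mu_{w^*}$. The claim then becomes the compatibility of $\mu$ with $w^*w_!w^*\to w^*$. This holds by (S1), since that map is an isomorphism of correspondences.

(2) The $B$-morphisms $a$ and $q$ are smooth, so $a^*\Psi A\simeq\Psi a^*A\simeq\Psi q^*A\simeq q^*\Psi A$ for $A$ equivariant.

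(3) Consider the triangle $j_!q^*A\to p^*A\to z_*A$. The correspondences $z^*p^*$ and $z^*z_!$ are identities. By (S1) and (S2), $\mu_{z^*}$ is therefore invertible at $p^*A$ and at $z_*A$, hence at $j_!q^*A$. So $z^*\Psi j_!q^*A=0$. Also $j^*\Psi j_!q^*A\simeq q^*\Psi A$ by (S2). Thus $\Psi j_!q^*A\simeq j_!q^*\Psi A$. This is the fibre of $p^*\Psi A\to z_*\Psi A$, a map which $p_*$ inverts by (D4).
\end{proof}

\section{The Braden hyperbolic localization theorem}\label{s:braden}

\subsection{The Braden transformation}
Let $X$ be a $B$-space with a $\Gm$-action over $B$. A \emph{chart} is an equivariant \'etale morphism $u\colon U=\Spec R\to X$ with $U$ lying over an affine open subscheme of $B$. Then $R=\bigoplus_{n\in\mathbb Z}R_n$ is graded, and $U\to B$ factors through $\Spec R_0$. We assume that the action is \emph{$\tau$-locally linearizable}: $X$ has an equivariant $\tau$-covering by $S$-affine schemes. Restricting such a covering over affine open subschemes of $B$ gives a $\tau$-covering by charts.

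The spaces $X^0$, $X^+$ and $X^-$ classify equivariant maps to $X$ from the point, from $\Aff^1$ with weight $1$, and from $\Aff^1$ with weight $-1$. They are the same over $S$ and over $B$, and their formation commutes with base change on $B$. Evaluation at $1$ and at $0$ gives $e^\pm\colon X^\pm\to X$ and $\pi^\pm\colon X^\pm\to X^0$. Constant maps give sections $s^\pm$ of $\pi^\pm$. We use the following facts from \cite[Theorem 1.8, Lemmas 1.9--1.11, Corollary 1.12]{Ric}.
\begin{enumerate}
\item[(G1)] The map $\iota\colon X^0\to X$ is a closed immersion, and $\pi^\pm$ is affine.
\item[(G2)] For a chart, $U^0=U\times_XX^0$ and $U^\pm=U^0\times_{X^0}X^\pm$.
\item[(G3)] The closed subschemes $U^+$, $U^-$ and $U^0$ of $U$ are cut out by the $R_n$ with $n<0$, $n>0$ and $n\ne0$ respectively. The point $\pi^\pm(x)$ is the point of $U^0$ that agrees with $x$ on $R_0$.
\end{enumerate}
As $R$ is noetherian, $R_0$ is noetherian and $R$ is a finitely generated $R_0$-algebra \cite[Theorem 1.5.5]{BH}. Hence $\pi^\pm$ and $e^\pm$ are of finite type.

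Put $W=X^+\times_XX^-$. The monomorphism $w=(s^+,s^-)\colon X^0\to W$ restricts on each chart to the \'etale map $U^0=U^+\times_UU^-\to W$. So $w$ is an open immersion, and it is an isomorphism when $X$ is itself a chart.

The functor $L^+$ is a correspondence, and so is the left adjoint
\[
\Lambda=(e^-)_!(\pi^-)^*
\]
of $L^-$. The composite $L^+\Lambda$ has apex $W$, so $w$ induces a transformation $\epsilon\colon\id\to L^+\Lambda$.

\begin{defn}
The \emph{Braden transformation} $\phi_A\colon L^-A\to L^+A$ is the morphism which induces, for every $C\in\D(X^0)$, the map
\begin{equation}\label{eq:phi}
\Hom(C,L^-A)=\Hom(\Lambda C,A)\longrightarrow\Hom(C,L^+A),\qquad\gamma\longmapsto L^+(\gamma)\circ\epsilon_C .
\end{equation}
\end{defn}

\begin{rmk}
This agrees with the transformation used in \cite{Ric,Pha}. With $\pr^\pm\colon W\to X^\pm$ the projections, the latter is
\[
L^-A\to w^*(\pr^-)^*(e^-)^!A\to w^*(\pr^+)^!(e^+)^*A=(s^+)^!(e^+)^*A\to L^+A .
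\]
Take a map $C\to L^-A$, with adjoints $\gamma\colon\Lambda C\to A$ and $\gamma'\colon(\pi^-)^*C\to(e^-)^!A$. The first arrow turns it into $(s^-)^*\gamma'$. The second arrow is the mate of base change, so it turns this into the adjoint of
\[
(s^+)_!C=(\pr^+)_!w_!w^*(\pi^-\pr^-)^*C\to(\pr^+)_!(\pi^-\pr^-)^*C\simeq(e^+)^*\Lambda C\xrightarrow{(e^+)^*\gamma}(e^+)^*A .
\]
The last arrow amounts to applying $(\pi^+)_!$ to this composite, which gives $L^+(\gamma)\circ\epsilon_C$.
\end{rmk}

\subsection{The vanishing lemma}
In this subsection $X=U=\Spec R$ is a chart, and we view its points as ring homomorphisms out of $R$. Following \cite{Dri,DG}, let $\widetilde U$ be the scheme of triples $(t,x,y)\in\Aff^1\times U\times U$ such that, for all $n\ge0$,
\begin{equation}\label{eq:family}
y(r)=t^nx(r)\quad(r\in R_n),\qquad\qquad x(r)=t^ny(r)\quad(r\in R_{-n}).
\end{equation}
The equations for $n=0$ make $\widetilde U$ a closed subscheme of $\Aff^1\times U\times_{\Spec R_0}U$. Hence
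\[
T=\Bigl(U\xleftarrow{\ x\ }\widetilde U\xrightarrow{\ (t,y)\ }\Aff^1\times U\Bigr)
\]
is a correspondence over $B$. Let $b\colon\Gm\times U\to U$ be the smooth map $(t,y)\mapsto t^{-1}\cdot y$. There are isomorphisms of correspondences
\begin{equation}\label{eq:T}
j^*T\simeq b^*,\qquad z^*T\simeq\Lambda L^+,\qquad T\Lambda\simeq p^*\Lambda .
\end{equation}
Indeed, for $t$ invertible, \eqref{eq:family} says that $y=t\cdot x$. For $t=0$, it says that $x\in U^+$, $y\in U^-$ and $\pi^+(x)=\pi^-(y)$. Finally, if $x\in U^-$, the first set of equations forces $y\in U^-$. Conversely, for any $(t,y)\in\Aff^1\times U^-$, the second set defines a unique $x\in U^-$, because $\mathcal O(U^-)$ is graded in degrees $\le0$. So the apex of $T\Lambda$ is $\Aff^1\times U^-$, and $\pi^-(x)=\pi^-(y)$ on it.

\begin{lem}\label{vanishing}
Let $\Psi$ be a specialization system and let $A\in\D(U_\eta)$ be monodromic. If $L^+A=0$, then $L^-\Psi A=0$.
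\end{lem}

\begin{proof}
By \eqref{eq:T} we have $z^*TA=0$, and so $TA\simeq j_!b^*A$. For an equivariant object $A'$ we have $b^*A'\simeq q^*A'$. By Lemma \ref{basic}(3), the exact functor $p_*\Psi j_!b^*$ therefore kills equivariant objects, hence monodromic ones. Thus $p_*\Psi TA=0$.

Let $\gamma\colon\Lambda C\to\Psi A$ be any morphism. By adjunction, the composite
\[
p^*\Lambda C\simeq T\Lambda C\xrightarrow{\ T\gamma\ }T\Psi A\xrightarrow{\ \mu_T\ }\Psi TA
\]
is zero. Now apply $j^*$. Since $j^*T\simeq b^*$ and both $j$ and $b$ are smooth, $j^*\mu_T$ is invertible by (S1) and (S2). So $b^*\gamma=0$, and restriction to $t=1$ gives $\gamma=0$. Hence $\Hom(C,L^-\Psi A)=0$ for all $C$.
\end{proof}

The next lemma produces objects to which this applies. Let $\Gamma=(e^+)_*(\pi^+)^!$ be the right adjoint of $L^+$.

\begin{lem}\label{zigzag}
The counit $L^+\Gamma\to\id$ is invertible. For every monodromic $A\in\D(U)$ there are morphisms
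\begin{equation}\label{eq:zigzag}
A\longrightarrow\Gamma L^+A\longleftarrow\iota_*L^+A
\end{equation}
whose cones are monodromic and killed by $L^+$.
\end{lem}

\begin{proof}
As $e^+$ is a closed immersion, the counit at $C$ is $(\pi^+)_!(\pi^+)^!C\to C$. The object $h_!h^!C$ is a covariant functor of the finite type $U^0$-scheme $h\colon Z\to U^0$. By (D4) this functor inverts the projections $\Aff^1\times Z\to Z$, so it identifies $\Aff^1$-homotopic maps. Since $\mathcal O(U^+)$ is graded in degrees $\ge0$, the action extends to a homotopy $\Aff^1\times U^+\to U^+$ over $U^0$ from $s^+\pi^+$ to the identity. As $\pi^+s^+=\id$, the functor inverts $\pi^+$. This is the first claim.

In \eqref{eq:zigzag}, take the unit on the left. On the right, take the adjoint of the isomorphism $L^+\iota_*L^+A\simeq L^+A$, which exists because $L^+\iota_!$ is the identity correspondence. By the first claim, $L^+$ inverts both maps. Finally, $e^+$, $\pi^+$ and $\iota$ are equivariant and the action on $U^0$ is trivial. So (D2) shows that $\Gamma C$ and $\iota_*C$ are equivariant for every $C$, and the cones are monodromic.
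\end{proof}

\subsection{The proof of Braden's theorem}

\begin{theorem}\label{braden}
Let $X$ be a $B$-space with a $\tau$-locally linearizable $\Gm$-action. Then $\phi_A$ is invertible for every monodromic $A\in\D(X)$.
\end{theorem}

\begin{proof}
Suppose first that $X$ is a chart. By Lemma \ref{zigzag}, and Lemma \ref{vanishing} with $\Psi=\id$, both $L^+$ and $L^-$ invert $A\to\Gamma L^+A$. So we may assume that $A=\Gamma E$. Since the counit $L^+\Gamma\to\id$ is invertible, $L^+$ is bijective on morphisms with target $\Gamma E$. As $\epsilon$ is invertible too, \eqref{eq:phi} is bijective.

In general, by (D5) and (G2), it suffices to show that $(u^0)^*\phi_A$ is invertible for each chart $u\colon U\to X$, where $u^0\colon U^0\to X^0$ is the induced map. By (G2), there are isomorphisms of correspondences
\begin{equation}\label{eq:chart}
(u^0)^*L^+_X\simeq L^+_Uu^*,\qquad\Lambda_X(u^0)_!\simeq u_!\Lambda_U .
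\end{equation}
Call the first correspondence $P$ and the second $Q$, and let $C\in\D(U^0)$. By adjunction and \eqref{eq:phi}, each of $\Hom(C,(u^0)^*\phi_A)$ and $\Hom(C,\phi_{u^*A})$ is a map of the form
\[
\Hom(QC,A)\longrightarrow\Hom(C,PA),\qquad\gamma\longmapsto P(\gamma)\circ\delta_C ,
\]
for a transformation $\delta\colon\id\to PQ$. The apex of $PQ$ is $U^+\times_XU^-$. In the first case, $\delta$ is the unit of $u^0$ followed by $\epsilon_X$. In the second, it is $\epsilon_U$ followed by the unit of $u$. These are induced respectively by the open immersions
\[
U^0\to U^0\times_{X^0}U^0\to U^+\times_XU^-\qquad\text{and}\qquad U^0=U^+\times_UU^-\to U^+\times_XU^- .
\]
Both composites are the diagonal, so the two maps coincide. The second map is bijective by the case of a chart.
\end{proof}

\section{Commutation of Braden transformations with specialization systems}\label{s:comm}

Let $\Psi$ be a specialization system, and let $X$ be a $B$-space with a $\tau$-locally linearizable $\Gm$-action. Write $\kappa\colon\Lambda L^-\to\id$ for the counit. Put $\mu=\mu_{L^+}$, and let $\nu\colon\Psi L^-\to L^-\Psi$ be the adjoint of
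\[
\Lambda\Psi L^-\xrightarrow{\ \mu_\Lambda\ }\Psi\Lambda L^-\xrightarrow{\ \Psi\kappa\ }\Psi .
\]

\begin{theorem}\label{main}
For every $A\in\D(X_\eta)$, the square
\[
\begin{tikzcd}[sep=large]
L^-\Psi A\arrow[d,"\phi_{\Psi A}"'] & \Psi L^-A\arrow[l,"\nu"']\arrow[d,"\Psi\phi_A"]\\
L^+\Psi A\arrow[r,"\mu"] & \Psi L^+A
\end{tikzcd}
\]
commutes and is natural in $A$. If $A$ is monodromic, all four arrows are isomorphisms.
\end{theorem}

\begin{proof}
Naturality is clear from the definitions. For commutativity, we compute
\begin{align*}
\mu\circ\phi_{\Psi A}\circ\nu
&=\mu\circ L^+\Psi\kappa\circ L^+\mu_\Lambda\circ\epsilon_{\Psi L^-A}&&\text{by \eqref{eq:phi}}\\
&=\Psi L^+\kappa\circ\mu_{L^+\Lambda}\circ\epsilon_{\Psi L^-A}&&\text{by naturality of $\mu$ and (S1)}\\
&=\Psi L^+\kappa\circ\Psi\epsilon_{L^-A}&&\text{by Lemma \ref{basic}(1)}\\
&=\Psi\phi_A&&\text{by \eqref{eq:phi}.}
\end{align*}

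Let $A$ be monodromic. Then so is $\Psi A$, by Lemma \ref{basic}(2). The vertical arrows are invertible by Theorem \ref{braden}, applied over $\sigma$ and over $\eta$. It remains to show that $\mu$ is invertible at $A$.

For a chart $u\colon U\to X$, the maps $\mu_{u^*}$ and $\mu_{(u^0)^*}$ are invertible. So (S1) and the first isomorphism in \eqref{eq:chart} identify $(u^0)^*\mu$ at $A$ with the map $\mu$ for $U$ at $u^*A$. By (D5) we may therefore assume that $X=U$.

Let $N\in\D(U_\eta)$ be monodromic with $L^+N=0$. Then $\Psi L^+N=0$. Moreover $L^+\Psi N\simeq L^-\Psi N=0$, by Theorem \ref{braden} and Lemma \ref{vanishing}. Hence the source and the target of $\mu$ both invert the two maps \eqref{eq:zigzag}, formed on $U_\eta$. We may thus assume that $A=\iota_*C$. But $L^+\iota_!$ is the identity correspondence and $\mu_{\iota_!}$ is invertible, so $\mu$ is invertible at $\iota_*C$ by (S1).
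\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Take $B=\Aff^1_S$, $\eta=\Gm$ and $\sigma$ the zero section. Since $f$ is invariant, it makes $X$ a $B$-space with an action over $B$. Apply Theorem \ref{main} to the specialization system of Proposition \ref{ayoub}.
\end{proof}

\section{The motivic integral identity}\label{s:int}

We finish with the categorical integral identity of \cite{Pha}, for any of the functors \eqref{eq:psi} over $B=\Aff^1_S$.

\begin{cor}
Let $Y$ be an algebraic $S$-space and $X=\Aff^{d_1}\times\Aff^{d_2}\times Y$. Let $\Gm$ act with positive weights on $\Aff^{d_1}$, with negative weights on $\Aff^{d_2}$ and trivially on $Y$. For every invariant function $f\colon X\to\Aff^1_S$, there is an isomorphism in $\D(Y_\sigma)$
\[
(\pi^+)_!(e^+)^*\Psi_f(\one_{X_\eta})\simeq\Psi_{f|_Y}(\one_{Y_\eta})(-d_1)[-2d_1].
\]
\end{cor}

\begin{proof}
The space $Y$ has a Nisnevich covering by affine schemes \cite[II, Theorem 6.4]{Knu}, so the action is locally linearizable. We have $X^0=Y$ and $X^+=\Aff^{d_1}\times Y$, and $\pi=\pi^+$ is the projection, a smooth $B$-morphism. Apply Theorem \ref{main} first to $X$, and then to $X^+$, for which $L^+=\pi_!$. Together with (S2), this gives
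\[
\pi_!(e^+)^*\Psi\one_{X_\eta}\simeq\Psi\pi_!\pi^*\one_{Y_\eta}\simeq\pi_!\Psi\pi^*\one_{Y_\eta}\simeq\pi_!\pi^*\Psi\one_{Y_\eta}.
\]
Finally, $\pi_!\pi^*\simeq\id(-d_1)[-2d_1]$ by (D4).
\end{proof}

\begin{thebibliography}{Pha26}

\bibitem[Ayo07]{Ayo} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

\bibitem[BH93]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Bra03]{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[CD19]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[Cho24]{Cho} C. Chowdhury, \emph{Motivic homotopy theory of algebraic stacks}, Ann. K-Theory 9 (2024).

\bibitem[CHS24]{CHS} R. Cass, T. van den Hove and J. Scholbach, \emph{Central motives on parahoric flag varieties}, arXiv:2403.11007.

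\bibitem[Des25]{Des} P. Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[DG14]{DG} V. Drinfeld and D. Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014); arXiv:1308.3786.

\bibitem[Dri13]{Dri} V. Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

\bibitem[Kha]{Kha} A. A. Khan, \emph{Voevodsky's criterion for constructible categories of coefficients}, \url{https://www.preschema.com/papers/six.pdf}.

\bibitem[Knu71]{Knu} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[KS08]{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[Pha24]{Pha} K. B. Pham, \emph{The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.

\bibitem[Pha26]{Pha2} K. B. Pham, \emph{Motivic nearby functors on perverse Nori motives}, arXiv:2608.17412.

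\bibitem[Ric19]{Ric} T. Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019); arXiv:1611.01669.

\bibitem[Spr84]{Spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

\end{thebibliography}

\end{document}
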